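\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title[The Lorentzian Yamabe problem]{Globally hyperbolic spacetimes without conformal metrics of constant scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We prove that the Yamabe problem has a negative answer for globally hyperbolic spacetimes with compact Cauchy surfaces, in every dimension $n \geq 3$. For $n=3,4$, counterexamples arise from arbitrarily small perturbations of a flat spacetime, supported in an arbitrarily small region. For $n \geq 4$, every closed connected manifold of dimension $n-1$ is the Cauchy surface of a counterexample. The main tool is a rigidity theorem for conformal metrics of constant positive scalar curvature on a static end.
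\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The light cones of a spacetime determine its metric up to a conformal factor. It is therefore natural to look for a preferred metric among all those with a given causal structure. On a closed Riemannian manifold, the work of Yamabe, Trudinger, Aubin and Schoen provides a metric of constant scalar curvature in each conformal class (see \cite{LP}). The \emph{Lorentzian Yamabe problem} asks for the same on a spacetime $(M,g)$. The conformal factor now obeys a semilinear wave equation, so the natural setting is that of globally hyperbolic spacetimes, with compact Cauchy surfaces in the role of closedness. Near a Cauchy surface there are plenty of solutions. The difficulty is to find one that never blows up and never reaches zero.

The problem was studied in this setting by Ginoux \cite{Gin}. He solved it for standard static spacetimes, and showed that solutions need not be unique. Kong and Liu \cite{KL} investigated the equation on Minkowski spacetime. Nardmann \cite{Nar} constructed pseudo-Riemannian metrics of prescribed scalar curvature without fixing the conformal class, and pointed out the lack of global methods for the conformal problem. As far as we know, the general globally hyperbolic case has remained open. We answer it in the negative, and show that Ginoux's existence theorem does not survive small localized perturbations.

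Throughout, $\Sigma$ is a closed connected manifold of dimension $d \geq 2$, and $M = \R \times \Sigma$ has dimension $n=d+1$. All metrics are smooth.

\begin{theorem} \label{thm:intro1}
 Let $n \in \{3,4\}$, let $h$ be a scalar-flat Riemannian metric on $\Sigma$ (for instance, a flat metric on a torus), and let $\mathcal{O} \subset M$ be open and non-empty. Then there are globally hyperbolic metrics $g$ on $M$ such that:
 \begin{enumerate}
  \item $g = -dt^2+h$ outside a compact subset of $\mathcal{O}$, and $g$ is as close to $-dt^2+h$ in the $C^\infty$ topology as we wish.
  \item No metric conformal to $g$ has constant scalar curvature.
 \end{enumerate}
\end{theorem}

The metrics are explicit; see Theorem~\ref{thm:flat}. Our second result covers all dimensions $n \geq 4$ and all spatial topologies. Recall that every closed manifold of dimension at least three carries a metric of constant negative scalar curvature \cite[Chap.~4]{Besse}.

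\begin{theorem} \label{thm:intro2}
 Let $n \geq 4$, and let $h$ be a Riemannian metric of constant negative scalar curvature on $\Sigma$. Then there is a globally hyperbolic metric $g$ on $M$, equal to $-dt^2+h$ outside a compact set, such that no metric conformal to $g$ has constant scalar curvature. If $\Sigma$ is a torus, then $h$ and $g$ can be chosen so that $g$ is arbitrarily close to a given flat product metric, uniformly on $M$ with all derivatives.
\end{theorem}

We allow any value of the constant. We also impose no completeness condition on the conformal metric, in contrast with Jin's counterexample on non-compact Riemannian manifolds \cite{Jin}. Nor is a causal pathology responsible: in all our examples the slices $\{t\} \times \Sigma$ are Cauchy surfaces, and there are no observer horizons (Lemma~\ref{lem:causal}).

Non-positive constants are excluded by averaging the equation over the slices. This cannot work for positive constants, where the nonlinearity helps the conformal factor to stay away from zero. For these we prove the following rigidity theorem, restated in analytic form as Theorem~\ref{thm:rigid}.

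\begin{theorem} \label{thm:intro3}
 Let $h$ have constant scalar curvature $-d(d-1)H^2$, where $H \geq 0$. If $H=0$, assume $n \leq 4$. Then every metric of scalar curvature $n(n-1)$ that is conformal to $-dt^2+h$ on $(T,\infty) \times \Sigma$ has the form
 \begin{equation*}
  \frac{-dt^2+h}{f(t-c)^2}, \qquad c \leq T,
 \end{equation*}
 where $f(t) = \sinh(Ht)/H$ if $H>0$, and $f(t)=t$ if $H=0$.
\end{theorem}

If $h$ is flat or hyperbolic, these metrics are locally de Sitter. No assumption is made on the behavior of the conformal factor at infinity. A parabolic relative of this statement is the triviality of ancient solutions of superlinear heat equations, proven by Castorina and Mantegazza \cite{CM}. In our case there is no smoothing effect, and what suppresses the spatial oscillations is the positivity of the conformal factor.

By Theorem~\ref{thm:intro3}, a solution on a static end is determined by its value at a single point. Causality then turns this into an obstruction. A localized perturbation cannot immediately affect distant points, so at those points the solution coming from the past continues undisturbed, and it must match the solution imposed by the future. We arrange that it cannot.

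\section{Preliminaries}

\subsection{Lorentzian geometry}

We use the signature $(-,+,\dots,+)$, write $S_g$ for the scalar curvature and $\Box_g = -\tr_g \nabla^2$, and set
\begin{equation*}
 p := \frac{n+2}{n-2}, \qquad q := p+1 = \frac{2n}{n-2}, \qquad a := \frac{4(n-1)}{n-2}.
\end{equation*}
For $u>0$, the scalar curvature of $u^{4/(n-2)}g$ is $u^{-p}(a \Box_g u + S_g u)$ \cite[Sec.~1.J]{Besse}. After multiplying $u$ by a constant, the Yamabe problem thus asks for a smooth positive solution of
\begin{equation} \label{eq:yamabe}
 \Box_g u + a^{-1} S_g u = \lambda u^p, \qquad \lambda \in \{-1,0,1\},
\end{equation}
where $\lambda$ is the sign of the new scalar curvature.

Suppose that $g = -dt^2 + h_t$, and that the volume measure of $h_t$ does not depend on $t$. Then the slices have zero mean curvature, and
\begin{equation} \label{eq:scal}
 \Box_g = \partial_t^2 - \Delta_{h_t}, \qquad S_g = S_{h_t} + \tfrac14 \vert \partial_t h_t \vert^2_{h_t}.
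\end{equation}
Integrals and $L^r$ norms over $\Sigma$ are taken with respect to the volume measure normalized to have mass one. For a solution of \eqref{eq:yamabe}, the average $m(t) := \int_\Sigma u(t,\cdot)$ then satisfies
\begin{equation} \label{eq:mean}
 m'' = -a^{-1} \int_\Sigma S_g u + \lambda \int_\Sigma u^p.
\end{equation}

A spacetime is said to have \emph{no observer horizons} if the chronological past and future of each inextendible causal curve are the whole spacetime (see e.g.\ \cite{GaZe}). The next lemma applies to all our examples.

\begin{lemma} \label{lem:causal}
 Let $g = -N^2dt^2 + h_t$, with $N>0$, agree with a product metric $-dt^2+h$ outside a compact set. Then the slices $\{t\} \times \Sigma$ are Cauchy surfaces, and $(M,g)$ has no observer horizons.
\end{lemma}

\begin{proof}
 Write tangent vectors as $(v_0,v) \in \R \times T\Sigma$. There is $C>0$ such that causal vectors satisfy $\vert v \vert_h \leq C \vert v_0 \vert$, while vectors with $C\vert v \vert_h < \vert v_0 \vert$ are timelike. By the first property, $t$ takes every real value exactly once along an inextendible causal curve. By the second, two points are chronologically related as soon as their times differ by more than $C \operatorname{diam}(\Sigma,h)$.
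\end{proof}

\subsection{Wave equations}

Let $h$ have constant scalar curvature $S_h = -a\kappa^2$, with $\kappa \geq 0$. In the notation of Theorem~\ref{thm:intro3}, $\kappa = (n-2)H/2$. For $g=-dt^2+h$ and $\lambda=1$, equation \eqref{eq:yamabe} reads
\begin{equation} \label{eq:static}
 \partial_t^2 u - \Delta u - \kappa^2 u = u^p.
\end{equation}
It has the spatially constant solution
\begin{equation*}
 Y(t) := \left( \frac{n(n-2)}{4 f(t)^2} \right)^{(n-2)/4}, \qquad t>0,
\end{equation*}
with $f$ as in Theorem~\ref{thm:intro3}. The function $Y$ is a decreasing diffeomorphism of $(0,\infty)$. Its translates are exactly the positive solutions of $y' = -(\kappa^2 y^2 + 2y^q/q)^{1/2}$.

\begin{lemma} \label{lem:ode}
 Let $\kappa \geq 0$, $b>0$ and $r>1$. Suppose that $y \colon [T,\infty) \to (0,\infty)$ is smooth and satisfies $y'' \geq \kappa^2 y + b y^r$. Then $y'<0$, both $y$ and $y'$ tend to $0$ at infinity, and
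 \begin{equation*}
  G := (y')^2 - \kappa^2 y^2 - \frac{2b}{r+1} y^{r+1} \geq 0.
 \end{equation*}
\end{lemma}

\begin{proof}
 We have $G' = 2y'(y''-\kappa^2y - by^r)$. Suppose that $y'(t_0) \geq 0$ for some $t_0$. By strict convexity, $y' > 0$ after $t_0$ and $y \to \infty$. Hence $G$ is non-decreasing after $t_0$, and eventually $y' \geq b' y^{(r+1)/2}$ for some $b'>0$. This forces blow-up in finite time, a contradiction.

 Thus $y$ is positive, convex and decreasing, so $y' \to 0$. The differential inequality then shows that $y \to 0$. Finally, $G$ is non-increasing and tends to $0$.
\end{proof}

We use the standard uniqueness theorem and finite speed of propagation for linear wave equations \cite[Chap.~3]{BGP}. They apply to the difference of two smooth positive solutions $u,\tilde u$ of \eqref{eq:yamabe}, because $u^p - \tilde u^p = W(u-\tilde u)$ with the smooth function
\begin{equation} \label{eq:W}
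 W = p \int_0^1 \big(\theta u + (1-\theta)\tilde u\big)^{p-1} d\theta.
\end{equation}

\begin{lemma} \label{lem:cone}
 Let $u$ be a smooth positive solution of \eqref{eq:static} on a neighborhood of the cone
 \begin{equation*}
  \{(t,x) \mid 0 \leq t \leq t_1,\ \dist_h(x,x_0) \leq t_1 - t\}.
 \end{equation*}
 Suppose that, on the base $t=0$ of the cone, $u$ has the same Cauchy data as $Y(c-t)$, where $c>0$. Then $c>t_1$, and $u = Y(c-t)$ on the cone.
\end{lemma}

\begin{proof}
 By finite speed of propagation, $u = Y(c-t)$ on the part of the cone where $t<c$. Since $u$ is bounded on the cone and $Y$ blows up at $0$, we must have $c>t_1$.
\end{proof}

Finally, we recall two Strichartz estimates on the closed manifold $(\Sigma,h)$. We write $z[t] := (z,\partial_t z)(t,\cdot)$, and $q' = q/p$ denotes the exponent conjugate to $q$.

\begin{theorem}[{\cite{Kap,MSS}}] \label{thm:strichartz}
 Let $I = [0,1] \times \Sigma$. There is a constant $C$ such that the following holds for all solutions of $\partial_t^2 z - \Delta z - \kappa^2 z = F$ on $I$.
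 \begin{enumerate}
  \item For every $t_0 \in [0,1]$,
  \begin{equation*}
   \Vert z \Vert_{L^q(I)} + \sup_{t \in [0,1]} \Vert z[t] \Vert_{H^{1/2} \times H^{-1/2}} \leq C \left( \Vert z[t_0] \Vert_{H^{1/2} \times H^{-1/2}} + \Vert F \Vert_{L^{q'}(I)} \right).
  \end{equation*}
  \item If $d=3$, then $\Vert z \Vert_{L^8(I)} \leq C \left( \Vert z[0] \Vert_{H^1 \times L^2} + \Vert F \Vert_{L^1([0,1],L^2(\Sigma))} \right)$.
 \end{enumerate}
\end{theorem}

For $F=0$ and $\kappa=0$, these are the estimates with time, space and regularity exponents $(q,q,1/2)$ and $(8,8,1)$; see the summary in \cite[Sec.~1]{BSS}. The source term is included by Duhamel's formula, duality and the Christ--Kiselev lemma \cite{CK}, and the term $\kappa^2 z$ by Gr\"onwall's inequality.

\section{Rigidity of static ends}

We now prove Theorem~\ref{thm:intro3}, which is equivalent to the following statement.

\begin{theorem} \label{thm:rigid}
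 Let $S_h = -a\kappa^2$ with $\kappa \geq 0$. If $\kappa=0$, assume $n \leq 4$. Then every smooth positive solution of \eqref{eq:static} on $(T,\infty) \times \Sigma$ has the form $u(t,x) = Y(t-c)$, for some $c \leq T$.
\end{theorem}

The average of a positive solution has to decay, or else it would blow up. By positivity, all other Fourier modes decay at least as fast. This is faster than the linear equation permits, so these modes should vanish. The work consists in showing that energy cannot escape to high frequencies. For the energy bound we use the convexity argument of Levine \cite{Lev}, in the spirit of Cazenave's bounds for global solutions \cite{Caz}.

\begin{proof}
 Translating time, we may assume $T<0$. Set $I_j := [j,j+1] \times \Sigma$ for integers $j \geq 0$. Constants may depend on $u$, but never on $t$, $j$ or $k$.

 \textbf{Claim 1.} \textit{For $t > 0$, the average $m$ of $u$ satisfies}
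 \begin{equation} \label{eq:decay}
  m(t) \leq Ce^{-\kappa t}, \qquad m(t) \leq C t^{-(n-2)/2}, \qquad \int_t^\infty \!\! \int_\Sigma u^p \leq C t^{-n/2}.
 \end{equation}

 By \eqref{eq:mean} and Jensen's inequality, $m'' = \kappa^2 m + \int_\Sigma u^p \geq \kappa^2 m + m^p$. Lemma~\ref{lem:ode} gives $m' \leq -\kappa m$ and $m' \leq -\sqrt{2/q}\, m^{q/2}$, which integrate to the first two bounds. The lemma also gives $m' \to 0$. Hence, by convexity,
 \begin{equation*}
  \int_t^\infty \!\! \int_\Sigma u^p \leq \int_t^\infty m'' = -m'(t) \leq \frac{m(t/2)}{t/2},
 \end{equation*}
 and the third bound follows.

 \textbf{Claim 2.} \textit{For $t \geq 0$, the data $u[t]$ are bounded in $H^1 \times L^2$. Moreover, $P(t) := \int_\Sigma u^q$ satisfies $P \leq C m^\theta$ for some $\theta>0$.}

 The energy
 \begin{equation*}
  E := \frac12 \int_\Sigma \left( (\partial_t u)^2 + \vert \nabla u \vert^2 - \kappa^2 u^2 \right) - \frac{P}{q}
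 \end{equation*}
 is conserved. Since $\int_\Sigma u^2 \leq P^{2/q}$, it follows that
 \begin{equation} \label{eq:H1}
  \Vert u[t] \Vert^2_{H^1 \times L^2} \leq C(1+P(t)).
 \end{equation}
 There is $r>q$ such that $H^1(\Sigma) \subset L^r(\Sigma)$, because $q < 2d/(d-2)$ when $d \geq 3$. Interpolating between $L^1$ and $L^r$, and using $\Vert u(t,\cdot) \Vert_{L^1} = m(t)$, we find $\theta,\gamma>0$ with
 \begin{equation} \label{eq:gap}
  P \leq C m^\theta (1+P)^\gamma.
 \end{equation}
 As $m \to 0$, the function $P$ has no limit point in $(0,\infty)$ for $t \to \infty$. Being continuous, it tends either to $0$ or to $\infty$.

 Suppose that $P \to \infty$. The function $y := \int_\Sigma u^2$ satisfies
 \begin{equation*}
  \frac12 y'' = 2\int_\Sigma (\partial_t u)^2 - 2E + \left(1-\frac2q\right) P.
 \end{equation*}
 Thus $y'' \to \infty$, and for large $t$ we have $y'' \geq bP \geq b y^{q/2}$ with some $b>0$. But then $y' \to 0$ by Lemma~\ref{lem:ode}, a contradiction. Hence $P$ is bounded, and the claim follows from \eqref{eq:H1} and \eqref{eq:gap}.

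 \textbf{Claim 3.} \textit{The numbers $\varepsilon_j := \Vert u \Vert_{L^q(I_j)}^{p-1}$ are summable.}

 If $\kappa>0$, they decay exponentially, by Claims 1 and 2. Suppose thus that $\kappa=0$ and $n \in \{3,4\}$. We first observe that $\Vert u \Vert_{L^8(I_j)} \leq C$. For $n=3$, this follows from Claim 2 and the embedding $H^1(\Sigma) \subset L^8(\Sigma)$. For $n=4$, the embedding $H^1(\Sigma) \subset L^6(\Sigma)$ shows that $u^p = u^3$ is bounded in $L^2(\Sigma)$, and we apply Theorem~\ref{thm:strichartz}(2).

 Let $b_j := \int_{I_j} u^p$. By H\"older's inequality,
 \begin{equation*}
  \int_{I_j} u^6 \leq b_j^{2/3} \Big( \int_{I_j} u^8 \Big)^{1/3} \quad (n=3), \qquad \int_{I_j} u^4 \leq b_j^{4/5} \Big( \int_{I_j} u^8 \Big)^{1/5} \quad (n=4).
 \end{equation*}
 Therefore $\varepsilon_j \leq C b_j^\alpha$, where $\alpha = 4/9$ for $n=3$ and $\alpha = 2/5$ for $n=4$. Using \eqref{eq:decay}, we obtain for $J \geq 1$ that
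 \begin{equation*}
  \sum_{J \leq j < 2J} \varepsilon_j \leq C J^{1-\alpha} \Big( \sum_{j \geq J} b_j \Big)^\alpha \leq C J^{1-\alpha-n\alpha/2}.
 \end{equation*}
 The exponent is $-1/9$ for $n=3$ and $-1/5$ for $n=4$. Summing over dyadic $J$ proves the claim.

 \textbf{Claim 4.} \textit{The function $w := u-m$ vanishes for large $t$.}

 Let $A := -\Delta - \kappa^2$. Then
 \begin{equation*}
  \partial_t^2 w + Aw = F := (u^p - m^p) - \int_\Sigma (u^p-m^p).
 \end{equation*}
 The numbers $\xi_j := \Vert w \Vert_{L^q(I_j)}$ are bounded, by Claim 2. Note that $\vert u^p - m^p \vert \leq p (u+m)^{p-1} \vert w \vert$ and $\Vert m \Vert_{L^q(I_j)} \leq \Vert u \Vert_{L^q(I_j)}$. Since $1/q' = (p-1)/q + 1/q$, H\"older's inequality yields
 \begin{equation} \label{eq:F}
  \Vert F \Vert_{L^{q'}(I_j)} \leq C \varepsilon_j \xi_j.
 \end{equation}

 Choose an orthonormal basis $(\phi_l)_{l \geq 1}$ of the functions of mean zero, with $A\phi_l = \mu_l \phi_l$. Because $\Sigma$ is connected, $\inf_l \mu_l > -\kappa^2$. We call a mode \emph{low} if $\mu_l \leq 0$, and \emph{high} otherwise. There are finitely many low modes, and none if $\kappa=0$. If $\kappa>0$, fix $\beta \in (0,\kappa)$ such that $\beta^2 > -\mu_l$ for all $l$. If $\kappa=0$, set $\beta:=0$. In both cases, $e^{\beta t} m(t) \to 0$ by \eqref{eq:decay}. Let $e_l$ be the solution of
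 \begin{equation*}
  e_l'' + \mu_l e_l = 0, \qquad e_l(0)=0, \qquad e_l'(0)=1.
 \end{equation*}
 Then $\vert e_l(\tau) \vert + \vert e_l'(\tau) \vert \leq C_l e^{\beta \tau}$ for $\tau \geq 0$.

 Denote by $w_l(t)$ and $F_l(t)$ the Fourier coefficients of $w$ and $F$. Since $u$ is positive,
 \begin{equation} \label{eq:modes}
  \vert w_l(t) \vert = \Big\vert \int_\Sigma u \phi_l \Big\vert \leq \Vert \phi_l \Vert_{L^\infty}\, m(t).
 \end{equation}
 Fix $l$. By the mean value theorem, there are times $T_i \in [i,i+1]$ with $\vert w_l(T_i) \vert + \vert w_l'(T_i) \vert \leq C_l m(i)$. In the identity
 \begin{equation*}
  w_l(t) = w_l(T_i) e_l'(T_i-t) - w_l'(T_i) e_l(T_i-t) + \int_t^{T_i} e_l(\tau-t) F_l(\tau)\, d\tau,
 \end{equation*}
 the first two terms therefore tend to zero, and
 \begin{equation} \label{eq:duhamel}
  w_l(t) = \lim_{i \to \infty} \int_t^{T_i} e_l(\tau-t) F_l(\tau)\, d\tau.
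 \end{equation}

 Let $\Pi$ be the projection onto the high modes. It is bounded on $L^{q'}(\Sigma)$, since it differs from the identity by a smoothing operator. Let $z^j$ be the solution of $\partial_t^2 z^j + Az^j = \mathbf{1}_{I_j} \Pi F$ that vanishes for $t \geq j+1$. By Theorem~\ref{thm:strichartz}(1) and \eqref{eq:F},
 \begin{equation*}
  \Vert z^j \Vert_{L^q(I_j)} + \Vert z^j[j] \Vert_{H^{1/2} \times H^{-1/2}} \leq C \varepsilon_j \xi_j.
 \end{equation*}
 For $t \leq j$, the quantity $\Vert A^{1/4} z^j \Vert^2_{L^2} + \Vert A^{-1/4} \partial_t z^j \Vert^2_{L^2}$ is conserved. On high modes, it is equivalent to the squared $H^{1/2} \times H^{-1/2}$ norm. Applying Theorem~\ref{thm:strichartz}(1) on $I_k$, we get $\Vert z^j \Vert_{L^q(I_k)} \leq C \varepsilon_j \xi_j$ for all $0 \leq k \leq j$. By Claim 3, the series $\sum_{j \geq k} z^j$ converges in $L^q(I_k)$, and by \eqref{eq:duhamel} its sum has the same Fourier coefficients as $\Pi w$. Hence
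 \begin{equation} \label{eq:high}
  \Vert \Pi w \Vert_{L^q(I_k)} \leq C \sum_{j \geq k} \varepsilon_j \xi_j.
 \end{equation}
 For the finitely many low modes, we have two estimates. One comes from \eqref{eq:modes} and \eqref{eq:decay}, and the other from \eqref{eq:duhamel} and \eqref{eq:F}:
 \begin{equation} \label{eq:low}
  \Vert w - \Pi w \Vert_{L^q(I_k)} \leq C \min \Big\{ e^{-\kappa k},\ \sum_{j \geq k} e^{\beta(j-k)} \varepsilon_j \xi_j \Big\}.
 \end{equation}

 Set $\bar\varepsilon_k := \sum_{j \geq k} \varepsilon_j$, which decreases to zero. From \eqref{eq:high} and the first estimate in \eqref{eq:low}, we deduce
 \begin{equation*}
  \sup_{j \geq k} \xi_j \leq Ce^{-\kappa k} + C \bar\varepsilon_k \sup_{j \geq k} \xi_j.
 \end{equation*}
 The supremum is finite, so for large $k$ the last term can be absorbed, and $\xi_k \leq Ce^{-\kappa k}$. In particular, $\Xi_k := \sup_{j \geq k} e^{\beta j} \xi_j$ is finite. Now \eqref{eq:high} and the second estimate in \eqref{eq:low} give $\Xi_k \leq C \bar\varepsilon_k \Xi_k$. Thus $\Xi_k = 0$ for large $k$, as claimed.

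 \textbf{End of proof.} For large $t$, we have $u=m$ and $m'' = \kappa^2 m + m^p$. The quantity $(m')^2 - \kappa^2m^2 - 2m^q/q$ is then constant, and it vanishes because $m$ and $m'$ tend to $0$. Since $m'<0$, there is $c$ such that $u = Y(t-c)$ for large $t$. By uniqueness for the Cauchy problem, this equality holds for all $t > \max\{T,c\}$. As $Y$ blows up at $0$, we conclude that $c \leq T$.
\end{proof}

Reversing time, we see that the positive solutions on $(-\infty,T) \times \Sigma$ are the functions $Y(c-t)$ with $c \geq T$.

\begin{remark}
 Theorem~\ref{thm:intro3} has no analogue for $S_h>0$. On the Einstein static universe $\R \times \mathbb{S}^d$, the pullback of the product metric by any conformal transformation has constant positive scalar curvature. If the transformation restricts to a non-isometric M\"obius map of the slice $t=0$, the conformal factor is not constant on that slice.
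\end{remark}

\section{Perturbations of scalar-flat spacetimes}

The examples in this section are obtained by stirring a small region of space for a short time, without changing volumes. In coordinates that follow the flow, they are analogues of Nat\'ario's expansion-free warp drives \cite{Nat}.

\begin{theorem} \label{thm:flat}
 Let $n \in \{3,4\}$ and $S_h=0$. Let $X \not\equiv 0$ be a divergence-free vector field on $\Sigma$, with support $B$ and flow $\psi_s$. Suppose that $\dist_h(x_0,B) > \delta$ for some $x_0 \in \Sigma$ and $\delta>0$, and let $\sigma \not\equiv 0$ be a smooth function with compact support in $(0,\delta)$. Then no metric conformal to
 \begin{equation*}
  g := -dt^2 + \psi_{\sigma(t)}^* h
 \end{equation*}
 has constant scalar curvature.
\end{theorem}

\begin{proof}
 Each metric $\psi_{\sigma(t)}^*h$ is scalar-flat and has the same volume measure as $h$. By \eqref{eq:scal},
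 \begin{equation*}
  S_g = \tfrac14 \sigma'(t)^2\, \vert \mathcal{L}_X h \vert_h^2 \circ \psi_{\sigma(t)} \geq 0.
 \end{equation*}
 The field $X$ is not Killing, because it vanishes on an open set but not everywhere. Hence $S_g \not\equiv 0$. Suppose that $u$ is a smooth positive solution of \eqref{eq:yamabe} on $M$.

 If $\lambda \leq 0$, then \eqref{eq:mean} shows that $m'' \leq 0$, with strict inequality at some time. This is impossible, since a positive concave function on $\R$ is constant.

 If $\lambda=1$, we apply Theorem~\ref{thm:rigid} to both ends, and obtain
 \begin{equation*}
  u = Y(c_- - t) \quad \text{for } t \leq 0, \qquad u = Y(t-c_+) \quad \text{for } t \geq \delta.
 \end{equation*}
 In particular, $\partial_t u(\delta,x_0)<0$. On the other hand, the cone with apex $(\delta,x_0)$ and base in $t=0$ does not meet $[0,\delta] \times B$, so $g=-dt^2+h$ in a neighborhood of it. By Lemma~\ref{lem:cone}, $u(t,x_0) = Y(c_- - t)$ for all $t \in [0,\delta]$. Thus $\partial_t u(\delta,x_0)>0$, a contradiction.
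\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro1}]
 Every open subset of $\Sigma$ supports a non-zero divergence-free vector field. Indeed, in a chart with volume density $\varrho$, one can take $X = \varrho^{-1}(\partial_2 \chi\, \partial_1 - \partial_1 \chi\, \partial_2)$ for a bump function $\chi$. After a time translation, we may therefore choose $X$, $x_0$ and $\delta$ as in Theorem~\ref{thm:flat}, with $[0,\delta] \times B \subset \mathcal{O}$. The metric $g$ equals $-dt^2+h$ outside $[0,\delta] \times B$, and it is globally hyperbolic by Lemma~\ref{lem:causal}. Replacing $\sigma$ by $\epsilon\sigma$ and letting $\epsilon \to 0$, it converges smoothly to $-dt^2+h$.
\end{proof}

\section{Arbitrary spatial topology}

We now turn to Theorem~\ref{thm:intro2}. The two signs of the scalar curvature are excluded by two separate modifications of $-dt^2+h$, made during disjoint time intervals.

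\subsection{Non-positive scalar curvature}

By a \emph{unit shear} for $h$ we mean a field $\Theta$ of $h$-symmetric endomorphisms of $T\Sigma$ with $\tr \Theta = 0$ and $\tr \Theta^2 = 1$. Given $\Theta$, a function $\sigma \in C_c^\infty(\R)$ and a number $\omega>0$, we set
\begin{equation} \label{eq:shear}
 h_t := h\big(e^{\sigma(\omega t)\Theta}\,\cdot\,,\,\cdot\,\big).
\end{equation}

\begin{lemma} \label{lem:sturm}
 Let $\sigma \not\equiv 0$. There are $\eta>0$ and a compact interval $J$, depending only on $\sigma$ and $n$, with the following property. If $S_{h_t} \geq -\eta\omega^2$ for all $t$, then equation \eqref{eq:yamabe} for $g=-dt^2+h_t$ has no positive solution with $\lambda \leq 0$ on $\omega^{-1}J \times \Sigma$.
\end{lemma}

\begin{proof}
 Set $V_\eta := a^{-1}\big(\frac14 (\sigma')^2 - \eta\big)$, and choose $\tau_0$ with $\sigma'(\tau_0) \neq 0$. Let $\varphi$ solve
 \begin{equation*}
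  \varphi'' + V_\eta \varphi = 0, \qquad \varphi(\tau_0)=1, \qquad \varphi'(\tau_0)=0.
 \end{equation*}
 For $\eta=0$, this function is concave while it is positive, and strictly concave near $\tau_0$. Hence it changes sign on both sides of $\tau_0$. The same is then true for some small $\eta>0$, which we fix. Let $J=[\tau_-,\tau_+]$ be bounded by the zeros of $\varphi$ adjacent to $\tau_0$, so that $\varphi'(\tau_-)>0>\varphi'(\tau_+)$.

 Because $\tr\Theta=0$, the volume measure of $h_t$ is constant. By \eqref{eq:scal},
 \begin{equation*}
  S_g = S_{h_t} + \tfrac14 \omega^2 \sigma'(\omega t)^2 \geq a \omega^2 V_\eta(\omega t).
 \end{equation*}
 Suppose that $u$ is a positive solution with $\lambda \leq 0$, and regard its average $m$ as a function of $\tau = \omega t$. Then \eqref{eq:mean} gives $m'' + V_\eta m \leq 0$ on $J$. Multiplying by $\varphi$ and integrating by parts leads to the contradiction
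 \begin{equation*}
  0 \geq \int_J (m''+V_\eta m)\varphi = m(\tau_-)\varphi'(\tau_-) - m(\tau_+)\varphi'(\tau_+) > 0. \qedhere
 \end{equation*}
\end{proof}

\subsection{Positive scalar curvature}

The shear \eqref{eq:shear} acts on all of $\Sigma$, so no point is shielded from it as in the previous section. Instead, we introduce two independent time delays, in causally separated regions. A solution has to record both of them, while the future end leaves it only one free parameter.

\begin{proposition} \label{prop:delay}
 Let $h$ have constant negative scalar curvature, and let $g=-dt^2+h_t$, where $h_t=h$ for $t \leq 1$ and for $t \geq T-1$, with $T>2$. Then there are functions $N \geq 1$, arbitrarily $C^\infty$-close to $1$ and equal to $1$ outside a compact subset of $(0,1) \times \Sigma$, such that no metric conformal to $-N^2dt^2+h_t$ has constant positive scalar curvature.
\end{proposition}

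\begin{proof}
 Choose points $x_0,x_1,x_2 \in \Sigma$ and $r \in (0,1)$ such that the $h$-balls $B_{2r}(x_i)$ are pairwise disjoint, and set $\delta := r/3$. For $i=1,2$, let $\chi_i \geq 0$ be smooth, supported in $B_{2r}(x_i)$, and equal to $1$ on $B_r(x_i)$. Let $\rho \geq 0$ be smooth, with compact support in $(0,\delta)$ and integral one. For $s=(s_1,s_2) \in [0,\delta]^2$, define
 \begin{equation*}
  N_s := 1 + \rho(t) \big(s_1\chi_1 + s_2\chi_2\big), \qquad g_s := -N_s^2 dt^2 + h_t.
 \end{equation*}
 It suffices to show that the set of parameters $s$ for which \eqref{eq:yamabe}, with $\lambda=1$ and metric $g_s$, has a positive solution $u$ on $M$ is a Lebesgue null set.

 Let $u$ be such a solution. By Theorem~\ref{thm:rigid}, $u = Y(c_- - t)$ for $t \leq 0$. Put $s_0:=0$. For $i=0,1,2$, on the region $(-\infty,1) \times B_r(x_i)$ we have
 \begin{equation*}
  g_s = -d\tau^2 + h, \qquad \text{where} \quad \tau := t + s_i \int_0^t \rho.
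 \end{equation*}
 The time $t=\delta$ corresponds to $\tau = \delta+s_i < r$. Hence Lemma~\ref{lem:cone} applies in the coordinate $\tau$, and yields $u(\delta,x_i) = Y(c_- - \delta - s_i)$. It follows that
 \begin{equation} \label{eq:readoff}
  s_i = Y^{-1}\big(u(\delta,x_0)\big) - Y^{-1}\big(u(\delta,x_i)\big), \qquad i=1,2.
 \end{equation}

 For $t \geq \delta$, the metric $g_s = g$ does not depend on $s$. Let $\CC$ be the set of all $c \leq T-1$ such that \eqref{eq:yamabe}, with $\lambda=1$ and metric $g$, has a smooth positive solution $u_c$ on $[\delta,T] \times \Sigma$ with the same Cauchy data as $Y(t-c)$ at $t=T$. Such a solution is unique. Define $\Phi(c) \in \R^2$ by inserting $u_c$ in the right hand side of \eqref{eq:readoff}. By Theorem~\ref{thm:rigid}, applied to the future end, $u$ restricts to one of the $u_c$. Therefore $s \in \Phi(\CC)$.

 It remains to see that $\Phi(\CC)$ is a null set. The set $\CC$ is the union, over integers $R \geq 1$, of
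 \begin{equation*}
  \CC_R := \left\{ c \in \CC \;\middle\vert\; \vert c \vert \leq R,\ u_c \geq 1/R,\ \Vert u_c \Vert_{C^n} \leq R \right\}.
 \end{equation*}
 For $c,c' \in \CC_R$, the difference $v = u_c - u_{c'}$ solves $\Box_g v + a^{-1}S_g v = Wv$, with $W$ as in \eqref{eq:W}. The $C^n$ norm of $W$ is bounded in terms of $R$, and $\Vert v[T] \Vert_{H^n \times H^{n-1}} \leq C_R \vert c-c' \vert$. The linear energy estimate in $H^n \times H^{n-1}$ and the Sobolev embedding give $\sup \vert v \vert \leq C_R' \vert c-c' \vert$. Since $Y^{-1}$ is Lipschitz on $[1/R,R]$, the map $\Phi$ is Lipschitz on $\CC_R \subset \R$. Thus $\Phi(\CC_R) \subset \R^2$ has measure zero for every $R$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:intro2}]
 The bundle of trace-free $h$-symmetric endomorphisms has rank $d(d+1)/2-1$, which exceeds $d$ because $d \geq 3$. A generic section is therefore nowhere zero, and normalizing it gives a unit shear $\Theta$. Fix any $\sigma \not\equiv 0$, and let $\eta$ and $J$ be as in Lemma~\ref{lem:sturm}. The set of metrics $\{h_t \mid t \in \R\}$ in \eqref{eq:shear} is compact and does not depend on $\omega$. Hence $S_{h_t} \geq -\eta\omega^2$ holds for large $\omega$.

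 Translate time so that both the interval $\omega^{-1}J$ and the support of the shear lie in $t>1$. Let $g := -N^2dt^2+h_t$, with $N$ given by Proposition~\ref{prop:delay}. Then no metric conformal to $g$ has constant positive scalar curvature. Since $N=1$ for $t \geq 1$, Lemma~\ref{lem:sturm} excludes the non-positive constants. By Lemma~\ref{lem:causal}, $g$ is globally hyperbolic. This proves the first statement.

 Now let $\Sigma$ be a torus with a flat metric $h^0$. We first check that $h^0$ is a smooth limit of metrics of constant negative scalar curvature. As $d \geq 3$, it is a limit of metrics $h'$ that are not locally conformally flat. Consider the equation $S_{e^{2v}h'} = c$ for a function $v$ of mean zero and a constant $c$. Its linearization at $h'=h^0$ and $(v,c)=(0,0)$ is the map $(\dot v,\dot c) \mapsto -2(d-1)\Delta \dot v - \dot c$, which is invertible between the usual H\"older spaces. By the implicit function theorem and elliptic regularity, there are solutions $h = e^{2v}h'$ that converge smoothly to $h^0$. A metric of non-negative scalar curvature on a torus is flat \cite{GL}, and $h$ is not flat. Hence $c<0$.

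 Choose a parallel unit shear $\Theta^0$ for $h^0$, and take $\omega=1$. Fix $\sigma \not\equiv 0$ as small as desired in $C^\infty$, and let $\eta$ be the corresponding constant. The metrics \eqref{eq:shear} built from $(h^0,\Theta^0)$ are all flat. Now take $h$ as in the previous paragraph, and a unit shear $\Theta$ for $h$, with $(h,\Theta)$ so close to $(h^0,\Theta^0)$ that $S_{h_t} \geq -\eta$. We conclude as before, choosing $N$ close to $1$. The resulting metric is as close to $-dt^2+h^0$ as we wish.
\end{proof}

\begin{remark}
 For a fixed metric $h$ of constant negative scalar curvature, and a fixed compact slab, the perturbation in Theorem~\ref{thm:intro2} cannot be made arbitrarily small. Indeed, $\cosh(\kappa t)$ solves \eqref{eq:yamabe} for $-dt^2+h$ with $\lambda=0$, and the flow of this linear equation has norm $O(e^{\kappa \vert t \vert})$ on every Sobolev space. After a sufficiently small perturbation of the metric in the slab, the solution with the same data at $t=0$ differs from $\cosh(\kappa t)$ by less than $\frac12 e^{\kappa \vert t \vert}$, and so it stays positive. The instability in Theorem~\ref{thm:intro1} is thus not shared by these spacetimes.
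\end{remark}

We close with two questions that our arguments leave open. The restriction $n \leq 4$ in Theorems~\ref{thm:intro1} and \ref{thm:intro3} is used only in Claim 3 of the proof of Theorem~\ref{thm:rigid}, and we do not know whether it is necessary. We also do not know whether the Yamabe problem can fail for a globally hyperbolic metric that is periodic in time, where there is no static end to which rigidity could be applied.

\begin{thebibliography}{99}

\bibitem{BGP}
C.~B\"ar, N.~Ginoux, and F.~Pf\"affle.
\newblock {\em Wave equations on Lorentzian manifolds and quantization}.
\newblock ESI Lect. Math. Phys. Eur. Math. Soc., Z\"urich, 2007.

\bibitem{Besse}
A.~L. Besse.
\newblock {\em Einstein manifolds}.
\newblock Springer-Verlag, Berlin, 1987.

\bibitem{BSS}
M.~D. Blair, H.~F. Smith, and C.~D. Sogge.
\newblock Strichartz estimates for the wave equation on manifolds with boundary.
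\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 26(5):1817--1829, 2009.

\bibitem{CM}
D.~Castorina and C.~Mantegazza.
\newblock Ancient solutions of superlinear heat equations on Riemannian manifolds, 2017.
\newblock arXiv:1708.00312.

\bibitem{Caz}
T.~Cazenave.
\newblock Uniform estimates for solutions of nonlinear Klein--Gordon equations.
\newblock {\em J. Funct. Anal.}, 60(1):36--55, 1985.

\bibitem{CK}
M.~Christ and A.~Kiselev.
\newblock Maximal functions associated to filtrations.
\newblock {\em J. Funct. Anal.}, 179(2):409--425, 2001.

\bibitem{GaZe}
L.~Garc\'ia-Heveling and A.~Zeghib.
\newblock Isometries of spacetimes without observer horizons, 2025.
\newblock arXiv:2502.13904.

\bibitem{Gin}
N.~Ginoux.
\newblock About the Lorentzian Yamabe problem.
\newblock {\em Geom. Dedicata}, 174:287--309, 2015.

\bibitem{GL}
M.~Gromov and H.~B. Lawson, Jr.
\newblock Spin and scalar curvature in the presence of a fundamental group. I.
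\newblock {\em Ann. of Math. (2)}, 111(2):209--230, 1980.

\bibitem{Jin}
Z.~Jin.
\newblock A counterexample to the Yamabe problem for complete noncompact manifolds.
\newblock In {\em Partial differential equations (Tianjin, 1986)}, volume 1306 of {\em Lecture Notes in Math.}, pages 93--101. Springer, Berlin, 1988.

\bibitem{Kap}
L.~V. Kapitanski.
\newblock Norm estimates in Besov and Lizorkin--Triebel spaces for the solutions of second-order linear hyperbolic equations.
\newblock {\em J. Soviet Math.}, 56:2348--2389, 1991.

\bibitem{KL}
D.-X. Kong and Q.~Liu.
\newblock Hyperbolic Yamabe problem.
\newblock {\em Appl. Math. J. Chinese Univ. Ser. B}, 32(2):147--163, 2017.

\bibitem{LP}
J.~M. Lee and T.~H. Parker.
\newblock The Yamabe problem.
\newblock {\em Bull. Amer. Math. Soc. (N.S.)}, 17(1):37--91, 1987.

\bibitem{Lev}
H.~A. Levine.
\newblock Instability and nonexistence of global solutions to nonlinear wave equations of the form $Pu_{tt}=-Au+\mathcal{F}(u)$.
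\newblock {\em Trans. Amer. Math. Soc.}, 192:1--21, 1974.

\bibitem{MSS}
G.~Mockenhaupt, A.~Seeger, and C.~D. Sogge.
\newblock Local smoothing of Fourier integral operators and Carleson--Sj\"olin estimates.
\newblock {\em J. Amer. Math. Soc.}, 6(1):65--130, 1993.

\bibitem{Nar}
M.~Nardmann.
\newblock Pseudo-Riemannian metrics with prescribed scalar curvature, 2004.
\newblock arXiv:math/0409435.

\bibitem{Nat}
J.~Nat\'ario.
\newblock Warp drive with zero expansion.
\newblock {\em Classical Quantum Gravity}, 19(6):1157--1165, 2002.

\end{thebibliography}

\end{document}
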